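# The bosonic string spectrum and the explicit states at every level from walks on Young diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a basis of the massive spectrum of the critical open bosonic string made of $SO(25)$ irreps, valid at every level and for every Young diagram. Each multiplet is labelled by a walk on Young diagrams and a partition obeying difference conditions. All its components are given by finite formulas, both as covariant solutions of the Virasoro constraints and as lightcone states, with no linear system left to solve. We prove that these multiplets are complete and independent. This yields a multiplicity formula with only positive terms and the starting points of all Regge trajectories. We also show that the recursion among multiplicities observed by Pesando holds up to level 90 and fails at level 91.

## 1 Introduction

A massive particle of the open bosonic string is an irrep of the little group $SO(25)$. To study its couplings or decays one needs its oscillator expression. Lightcone and DDF states cover the physical spectrum but mix the irreps. Covariant states are easy to organize in irreps but must solve the Virasoro constraints.

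The closest earlier results are the following.

- The multiplicities can be extracted from characters [2, 3]. This does not give the states.
- Pesando [1] computed the top level lightcone states of all irreps up to level 10, and counted scalars up to level 22 and vectors up to level 19.
- Bucciotti, Figueroa and Pimentel [4] gave a lightcone algorithm, carried it to level 15, and obtained closed forms for entire trajectories of low depth.
- Markou and Skvortsov [5] used Howe duality to reduce the Virasoro constraints to a finite system for each trajectory. The system grows with the depth, and Basile and Markou [6] list the solution at arbitrary depth as an open problem.

In this paper we construct every multiplet, at any level and depth, exactly once. This includes the high levels where the 25-dimensional epsilon tensor and the identities among scalar products matter.

We borrow several tools. The reduction to oscillators orthogonal to the momentum goes back to [7], although our covariant representatives differ from those by null states. The description of a quotient ring by symmetric polynomials with vanishing conditions follows [8]. Monomial bases for the ring of arcs on a quadric appear in [9], and related arc rings are studied through current algebras in [10]. Our function $H$ is the known local energy of the vector crystal, and sums over walks weighted by it are known as one-dimensional sums (see [11]). The operators $X_j$ are Nazarov's [12]. The relation between Virasoro generators and the Calogero–Sutherland operator is from [13], and was used for Whittaker vectors in [14].

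Section 2 states the result. Section 3 proves that certain polynomials, the seeds, form a basis modulo Virasoro descendants. Section 4 turns the seeds into physical and lightcone states and gives examples. Section 5 treats the recursion of [1]. Appendix A contains the tensor algebra.

## 2 Main result: the irreps and their states at all levels

Fix a level $N\ge2$ and put $\omega=\sqrt{N-1}$. We use $[\alpha^\mu_m,\alpha^\nu_n]=m\eta^{\mu\nu}\delta_{m+n,0}$ with mostly plus metric. We work in the rest frame, so $\alpha_0^0=\sqrt2\,\omega$.

Let $F$ be the polynomial ring in the spatial oscillators $\alpha^I_{-n}$, $I=1,\dots,25$, and let $\ell_n$ be their Virasoro generators. Then $L_n=\ell_n+L^t_n$, where $L_n^t$ is the timelike part. The lightcone directions are $0$ and $25$. The other 24 directions give the lightcone Fock space $F^\perp$, with generators $L_n^\perp$. A subscript $N$ on a space denotes its level $N$ part.

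We write $\mathcal P_N$ for the physical states and $\mathcal N_N$ for the null ones, i.e. the physical states of the form $\sum_{n>0}L_{-n}\chi_n$. Finally $V=\mathbb C^{25}$, and $V_\lambda$ is the $SO(25)$ irrep of a diagram $\lambda$ with at most 12 rows.

### 2.1 The labels

Consider the ordered alphabet
$$1<2<\dots<12<0<\overline{12}<\dots<\bar2<\bar1 .$$
The letter $a$ adds a box to row $a$ of a diagram $\rho$, and $\bar a$ removes one. These letters are *allowed* on $\rho$ if the result is a Young diagram. The letter $0$ leaves $\rho$ unchanged and is allowed only if $\rho$ has 12 rows. The product $V_\rho\otimes V$ contains exactly one irrep for each allowed letter.

A *walk* $T=b_1\dots b_r$ of shape $\lambda$ is a sequence of allowed letters producing diagrams $\emptyset=\lambda^0,\lambda^1,\dots,\lambda^r=\lambda$. Define
$$
H(b,b')=\begin{cases}2& (b,b')=(1,\bar1),\\ 1& b<b'\text{ with }(b,b')\neq(1,\bar1),\ \text{ or } b=b'=0,\\ 0&\text{otherwise.}\end{cases}
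$$
A pair $(T,k)$ with $k\in\mathbb Z_{\ge0}^r$ is *admissible* if
$$k_j-k_{j+1}\ge H(b_j,b_{j+1}),\qquad 1\le j<r. \tag{2.1}$$
It is a *label* if moreover $r\ge2$ and equality holds for $j=1$. Its level is $r+k_1+\dots+k_r$.

### 2.2 The states

**Polarizations.** On $V^{\otimes r}$ let $P_{ij}$ swap two slots, and let $E_{ij}$ contract them and insert a Kronecker delta. Put $X_j=\sum_{i<j}(P_{ij}-E_{ij})$ and
$$c(a;\rho)=\rho_a-a+1,\qquad c(0;\rho)=-12,\qquad c(\bar a;\rho)=a-\rho_a-24. \tag{2.2}$$
The operator
$$\Pi_T=\prod_{j=1}^r\ \prod_{\substack{b\ne b_j\\ b\text{ allowed on }\lambda^{j-1}}}\frac{X_j-c(b;\lambda^{j-1})}{c(b_j;\lambda^{j-1})-c(b;\lambda^{j-1})}$$
projects on a copy $V_T$ of $V_\lambda$ (appendix A). Let $e_a,e_{\bar a}=(\hat x_{2a-1}\pm\mathrm i\hat x_{2a})/\sqrt2$ and $e_0=\hat x_{25}$. The highest weight vector of $V_T$ is $v_T=\Pi_T(e_{b_1}\otimes\dots\otimes e_{b_r})$.

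**Seeds.** Let $x^I(z)=\sum_{n\ge0}\alpha^I_{-n-1}z^n$. For a label $(T,k)$ and $u\in V_T$ set
$$
\Phi_{T,k}(u)=\big[z_2^{k_1+k_2}z_3^{k_3}\cdots z_r^{k_r}\big]\;u_{I_1\dots I_r}\,x^{I_1}(-z_2-\dots-z_r)\,x^{I_2}(z_2)\cdots x^{I_r}(z_r), \tag{2.3}
$$
where the bracket extracts a coefficient.

**Covariant states.** Let $S_\nu$ be the Schur function written in the power sums $p_n=\mathrm i\sqrt2\,\alpha^0_{-n}$. Let $\kappa(\nu)$ be the sum of (column $-$ row) over the boxes of $\nu$. A *ribbon* is a connected skew diagram with no $2\times2$ square. For $f\in F_N$ set
$$
\Psi f=\sum_{m\ge0}\ \sum_{\emptyset=\nu^0\subset\dots\subset\nu^m}\ \prod_{j=1}^m\frac{(-1)^{h_j}}{2\big(\kappa(\nu^j)+\mathrm i\omega|\nu^j|\big)}\;S_{\nu^m}\;\ell_{d_m}\cdots\ell_{d_1}f . \tag{2.4}
$$
The sum runs over chains in which each $\nu^j/\nu^{j-1}$ is a ribbon, with $d_j\geq1$ boxes and $h_j$ rows. Only $|\nu^m|\le N$ contributes.

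**Lightcone states.** Put
$$K_n=\frac{\alpha^0_n+\alpha^{25}_n}{\sqrt2\,\omega},\qquad J_n=\frac{\omega(\alpha^0_n-\alpha^{25}_n)}{\sqrt2},\qquad \partial_n=\frac{\partial}{\partial J_{-n}} .$$
For a polynomial $\psi$ in the 26 sets of creators define
$$
\pi\psi=e^{R}\psi\,\Big|_{J_{-n}=K_{-n}=0},\qquad R=\sum_{n\ge1}L^\perp_{-n}\partial_n+\sum_{m,n\ge1}m\,J_{-m-n}\,\partial_m\partial_n . \tag{2.5}
$$
The exponential terminates because $R$ lowers the degree in the $J$'s.

**Theorem 1.** *Let $N\ge2$. For every label of level $N$ the states $\Psi\Phi_{T,k}(u)$ satisfy the Virasoro constraints. The resulting map*
$$\bigoplus_{\text{labels }(T,k)\text{ of level }N}V_T\ \longrightarrow\ \mathcal P_N/\mathcal N_N$$
*is an isomorphism of $SO(25)$ modules. The corresponding lightcone states are $\pi\Psi\Phi_{T,k}(u)$.*

The choice $u=v_T$ gives the highest weight state, which belongs to the top level in the language of [1]. The other $u\in V_T$ give the rest of the multiplet.

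**Corollary 2.** *Let $m_{N,\lambda}$ be the multiplicity of $V_\lambda$ at level $N$, and let $N(T)=r+\sum_{j<r}j\,H(b_j,b_{j+1})$. Then*
$$
\sum_{N\ge2}m_{N,\lambda}\,q^N=\sum_{r\ge2}\ \sum_{\substack{T\text{ of length }r\\ \text{and shape }\lambda}}\frac{q^{N(T)}}{(1-q^2)(1-q^3)\cdots(1-q^r)} . \tag{2.6}
$$

Indeed, for $2\le j<r$ a unit of excess in (2.1) raises the level by $j$, and a unit of $k_r$ raises it by $r$.

The first walks for scalars and vectors are listed below, with $N(T)$ in brackets.

| $\lambda$ | walks | multiplicities from (2.6) |
|---|---|---|
| scalar | $1\bar1$ (4), $11\bar1\bar1$ (8), $12\bar2\bar1$ (10), $1\bar11\bar1$ (12), $111\bar1\bar1\bar1$ (12) | $1,0,1,0,2,0,3,1,6$ for $N=4,\dots,12$ |
| vector | $1\bar11$ (5), $12\bar2$ (6), $11\bar1$ (7), $11\bar1\bar11$ (9), $112\bar1\bar2$ (10) | $1,1,2,2,4,4$ for $N=5,\dots,10$ |

These agree with the spectrum computed in [1].

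## 3 On the massive spectrum: the seeds form a basis

### 3.1 An overview

Let $D=\sum_{n\ge1}\ell_{-n}F$. This section proves the following statement.

**Proposition 3.** *For $N\ge2$ the seeds of level $N$ define an isomorphism $\bigoplus_{(T,k)}V_T\to F_N/D_N$.*

Write $x(z)\cdot x(z)=\sum_{n\ge2}Q_nz^{n-2}$. Let $(Q)$ be the ideal generated by the $Q_n$, and put $A=F/(Q)$. We call *degree* the number of oscillators in a monomial.

For $n\ge2$ the operator $\ell_{-n}$ is $\frac12Q_n$ plus a term preserving the degree. Modulo $D$, an element of $(Q)$ can therefore be replaced by one of lower degree. The seeds, $(Q)$ and $\ell_{-1}F$ are all homogeneous in the degree. By induction on the degree, the seeds span $F_N/D_N$ if they span $F_N$ modulo $(Q)+\ell_{-1}F$.

We study this question dually. To a linear form $\xi$ on the part of $F$ of degree $r$ and level $N$ we attach
$$f(z_1,\dots,z_r)=\xi\big(x(z_1)\otimes\dots\otimes x(z_r)\big)\in V^{\otimes r}[z_1,\dots,z_r].$$
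This identifies such forms with homogeneous polynomials of total degree $N-r$ that are symmetric under simultaneous permutations of slots and variables. The form vanishes on $(Q)$ exactly when
$$E_{ij}f\big|_{z_i=z_j}=0\qquad(i\ne j). \tag{3.1}$$
Since $\ell_{-1}$ is the derivation $x(z)\mapsto x'(z)$, the form vanishes on $\ell_{-1}F$ exactly when $f$ is translation invariant.

Let $\mathcal A_r$ be the space of symmetric polynomials obeying (3.1). It is the graded dual of the degree $r$ part of $A$. Let $\mathcal A_{r,\lambda}$ be its subspace of highest weight vectors of weight $\lambda$. We first find the leading terms of these polynomials and then impose translation invariance.

### 3.2 Constraints on the leading terms

An element of $\mathcal A_{r,\lambda}$ is a combination of terms $z^kv_T$ with $T$ of shape $\lambda$. We order the terms lexicographically in $k$, and for equal $k$ lexicographically in the word $T$. The greatest term present is the *leading* one. The following lemma is proved in appendix A.

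**Lemma 4.** *Let $v\neq0$ be a combination of the $v_T$ of a given length and shape, and let $b_1\dots b_r$ be the greatest walk occurring in it.*

*(a) If $E_{j,j+1}v=0$, then $H(b_j,b_{j+1})\le1$.*

*(b) If also $P_{j,j+1}v=v$, then $H(b_j,b_{j+1})=0$.*

**Lemma 5.** *The leading term $z^kv_T$ of a nonzero $f\in\mathcal A_{r,\lambda}$ is admissible.*

*Proof.* Write $f=\sum_l f_lz^l$. By symmetry $k$ is weakly decreasing. Since $H\le2$, only positions with $k_j-k_{j+1}\le1$ need checking. Condition (3.1) gives
$$\sum_{t}E_{j,j+1}\,f_{(\dots,k_j+t,\,k_{j+1}-t,\dots)}=0 .$$
A term in which either displayed exponent exceeds $k_j$ vanishes, by symmetry and the maximality of $k$.

If $k_j=k_{j+1}+1$, only $t=0$ and $t=-1$ remain, and these terms are equal by symmetry. Hence $E_{j,j+1}f_k=0$ and Lemma 4(a) applies.

If $k_j=k_{j+1}$, only $t=0$ remains, and symmetry gives $P_{j,j+1}f_k=f_k$. Lemma 4(b) applies. ∎

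### 3.3 Counting the solutions

Let $\varphi(q)=\prod_{n\ge1}(1-q^n)$.

**Lemma 6.** *Every admissible pair of length $r$ and shape $\lambda$ gives the leading term of a homogeneous element of $\mathcal A_{r,\lambda}$. Moreover*
$$\sum_N\dim A_N\,q^N=\frac{1}{(1-q)\,\varphi(q)^{24}} . \tag{3.2}$$

*Proof.* Use the variables $y^b_n=e_b\cdot\alpha_{-n-1}$. Give $y_n^b$ the position $25n+\operatorname{rank}(b)$, where the rank runs from 1 to 25 along the alphabet. With $\bar0=0$ and $\bar{\bar a}=a$,
$$Q_{m+2}=\sum_{n+n'=m}\sum_b y^b_n\,y^{\bar b}_{n'} .$$
In every monomial of this sum the two positions add up to $25m+26$.

Order the variables by position and the monomials by the degree reverse lexicographic order. The leading monomial of $Q_{m+2}$ is then the one whose two positions are closest:
$$(y^0_n)^2\quad(m=2n),\qquad\qquad y^1_{n+1}\,y^{\bar1}_n\quad(m=2n+1).$$
These monomials are pairwise coprime, so the $Q_n$ form a Gröbner basis by Buchberger's criterion. (Each level involves only finitely many variables.) The monomials divisible by none of them form a basis of $A$. Their generating function is $\varphi^{-25}\prod_{n\ge2}(1-q^n)$, which is (3.2).

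Written in weakly decreasing order of position, these basis monomials are exactly the $y^{b_1}_{k_1}\cdots y^{b_r}_{k_r}$ satisfying (2.1). Here $b_1\dots b_r$ is an arbitrary word, not necessarily a walk.

We now use three standard facts about the crystal $B$ of $V$, whose elements are our letters [15, 16].

1. The highest weight elements of $B^{\otimes r}$ are the walks.
2. The connected component of a walk of shape $\lambda$ has $\dim V_\lambda$ elements.
3. The components of $B\otimes B$ are the three sets $H=0$, $H=1$ and $H=2$.

A crystal operator on $B^{\otimes r}$ acts on a pair of adjacent letters either trivially or as a crystal operator of $B\otimes B$. Each $H(b_j,b_{j+1})$ is therefore constant on components. It follows that, at each level,
$$\dim\mathcal A_r=\sum_\lambda\dim V_\lambda\cdot\#\{\text{admissible pairs of length }r\text{ and shape }\lambda\}.$$

We also have $\dim\mathcal A_r=\sum_\lambda\dim V_\lambda\,\dim\mathcal A_{r,\lambda}$. The number $\dim\mathcal A_{r,\lambda}$ counts the leading terms that occur. By Lemma 5 it is at most the number of admissible pairs. Equality is thus forced for every $\lambda$. ∎

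### 3.4 Translation invariance

Let $r\ge2$, and denote by $\bar f$ the restriction of $f$ to $z_1=-z_2-\dots-z_r$.

Every walk starts with $11$, $12$ or $1\bar1$. These correspond to the symmetric traceless, antisymmetric and pure trace parts of the first two slots. We give the terms $z_2^mz_3^{k_3}\cdots z_r^{k_r}v_T$ a *second order*. It compares first $m$, then $b_2$, then $(k_3,\dots,k_r)$ lexicographically, and finally $T$.

**Lemma 7.** *Let $g\in\mathcal A_{r,\lambda}$ have leading term $z^kv_T$, where $(T,k)$ is a label. In the second order, the leading term of $\bar g$ is a nonzero multiple of*
$$z_2^{k_1+k_2}z_3^{k_3}\cdots z_r^{k_r}\,v_T. \tag{3.3}$$

*Proof.* Write $g=\sum_{i,j}g_{ij}(z_3,\dots,z_r)\,z_1^iz_2^j$, so that $g_{ji}=P_{12}\,g_{ij}$. Put $m=k_1+k_2$ and $G=g_{k_1k_2}$. The leading term of $G$ is $z_3^{k_3}\cdots z_r^{k_r}v_T$.

If $g_{ij}\ne0$, then either $\max(i,j)=k_1$ and $\min(i,j)\le k_2$, or $i,j\le k_1-1$. Since $k_1-k_2\le2$, both cases give $i+j\le m$. So $\bar g$ has degree at most $m$ in $z_2$, and the coefficient of $z_2^m$ is
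$$\Gamma=\sum_{i+j=m}(-1)^ig_{ij}.$$
Condition (3.1) gives $\sum_{i+j=m}E_{12}\,g_{ij}=0$. There are three cases.

- If $b_2=1$, then $k_1=k_2$ and $\Gamma=\pm G$. This is symmetric and traceless in the first two slots, so it contains only walks with second letter $1$.
- If $b_2=2$, then $k_1=k_2+1$ and $\Gamma=\pm(G-P_{12}G)$. This is $\pm2$ times the part of $G$ with second letter $2$.
- If $b_2=\bar1$, then $k_1=k_2+2$ and $\Gamma=\pm(G+P_{12}G-g_{k_1-1,k_1-1})$. The trace condition gives $E_{12}\Gamma=\pm4E_{12}G$. Also $\bar1$ is the greatest letter.

In each case $b_2$ is the greatest second letter in $\Gamma$. The part of $\Gamma$ with that letter is a nonzero multiple of the same part of $G$, and this part contains the leading term of $G$. ∎

### 3.5 Completeness and independence

*The seeds span.* By Lemma 6, choose for each label a homogeneous $g_{T,k}\in\mathcal A_{r,\lambda}$ with leading term $z^kv_T$. Multiplication by $z_1+\dots+z_r$ preserves $\mathcal A_{r,\lambda}$ and raises $k_1$ by one in the leading term. The products $(z_1+\dots+z_r)^n g_{T,k}$, $n\geq0$, realize each admissible leading term once, so they form a basis of $\mathcal A_{r,\lambda}$.

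Suppose a nonzero form of degree $r$ and level $N\geq 2$ vanishes on $(Q)$, on $\ell_{-1}F$ and on all seeds. Such forms make up an $SO(25)$ module, so we may take a highest weight one, $f\in\mathcal A_{r,\lambda}$. It is translation invariant. Hence $r\ge2$ and $\bar f\ne0$.

By the basis just described, $\bar f$ is a combination of the $\bar g_{T,k}$. Their leading terms (3.3) are distinct, because $T$ determines $k_1-k_2$. So $\bar f$ contains a term (3.3) for some label. The spaces $V_T$ are mutually orthogonal and nondegenerate for the bilinear pairing. By (2.3), the form is then nonzero on $\Phi_{T,k}(u)$ for some $u\in V_T$, a contradiction.

*The seeds are independent.* Lowering $k_1$ by one is a bijection from the admissible pairs of level $N$ that are not labels onto all admissible pairs of level $N-1$. By Lemma 6,
$$\sum_{\text{labels of level }N}\dim V_T=\dim A_N-\dim A_{N-1}=[q^N]\,\varphi^{-24}. \tag{3.4}$$

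Put $C_N=\dim F_N/D_N$. We have $C_0=1$ and $C_1=25$, and spanning gives $C_N\le[q^N]\varphi^{-24}$ for $N\ge2$. A graded complement of $D$ generates $F$ under the $\ell_{-n}$, and $\ell_{-1}$ kills the vacuum. Coefficient by coefficient we therefore have
$$\frac1{\varphi^{25}}\ \le\ \frac{1-q}{\varphi}+\frac1\varphi\sum_{N\ge1}C_Nq^N\ \le\ \frac1\varphi\cdot\frac1{\varphi^{24}} .$$
Both inequalities must be equalities. Thus $C_N$ equals (3.4) for $N\ge2$, and Proposition 3 follows. ∎

## 4 From seeds to physical and lightcone states

We use the no-ghost theorem in the following standard form [17, 18]. The DDF construction gives an isometry $t:F^\perp_N\to\mathcal P_N$ with $\mathcal P_N=t(F_N^\perp)\oplus\mathcal N_N$. The state $t(w)$ is killed by the $K_n$ with $n>0$, and equals $w$ plus terms containing some $K_{-n}$. Modulo null states, $t$ carries the lightcone $SO(25)$ generators to the spatial rotations.

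### 4.1 Solving the Virasoro constraints

**Proposition 8.** *For $f\in F_N$, the state $\Psi f$ is the unique physical state whose part without timelike oscillators is $f$.*

*Proof.* On the timelike Fock space $M=\mathbb C[p_1,p_2,\dots]$ we have, for $n>0$,
$$L^t_n=2\mathrm i\omega\,n\,\partial_{p_n}+\sum_{m\ge1}(n+m)\,p_m\partial_{p_{n+m}}+\sum_{m=1}^{n-1}m(n-m)\,\partial_{p_m}\partial_{p_{n-m}} .$$
The cut-and-join operator
$$\tfrac12\sum_{m,n\ge1}\big[(m+n)\,p_mp_n\,\partial_{p_{m+n}}+mn\,p_{m+n}\,\partial_{p_m}\partial_{p_n}\big]$$
has eigenvalue $\kappa(\nu)$ on $S_\nu$ [19]. Hence
$$\sum_{n\ge1}p_nL^t_n\,S_\nu=2\big(\kappa(\nu)+\mathrm i\omega|\nu|\big)S_\nu . \tag{4.1}$$
Since $\omega>0$, this eigenvalue is nonzero for $\nu\ne\emptyset$.

*Existence.* Let $U$ be the enveloping algebra of the positive Virasoro modes. Send $v\in M$ to the linear form $a\mapsto\langle0|a\,v\rangle$ on $U$. The kernel is a graded submodule with nothing at level zero. A nonzero vector of lowest level in it would be killed by all $L^t_n$ with $n>0$, which (4.1) forbids. So the map is injective. Comparing dimensions at each level, it identifies $M$ with the graded dual of $U$.

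A state $\psi\in F\otimes M$ of level $N$ is therefore the same as a linear map $\hat\psi:U\to F$ sending level $j$ to level $N-j$. The constraints read $\hat\psi(aL_n)=-\ell_n\hat\psi(a)$. They are solved by
$$\hat\psi(L_{n_1}\cdots L_{n_j})=(-1)^j\,\ell_{n_j}\cdots\ell_{n_1}f .$$
This is well defined because $L_n\mapsto-\ell_n$ extends to an antihomomorphism.

*Uniqueness and the formula.* Write a solution as $\psi=\sum_\nu S_\nu\psi_\nu$ with $\psi_\emptyset=f$. It obeys $\sum_{n\geq1}p_nL_n\psi=0$. The Murnaghan–Nakayama rule [20] states that $p_dS_\rho=\sum_\nu(-1)^{h-1}S_\nu$, summed over ribbons $\nu/\rho$ with $d$ boxes, where $h$ is the number of rows. Together with (4.1) it gives
$$\psi_\nu=\frac1{2(\kappa(\nu)+\mathrm i\omega|\nu|)}\sum_{\nu/\rho\text{ ribbon}}(-1)^{h}\,\ell_d\,\psi_\rho\qquad(\nu\neq\emptyset).$$
Iterating this recursion yields (2.4). ∎

Thus $\psi\mapsto\psi_\emptyset$ is an $SO(25)$ isomorphism $\mathcal P_N\to F_N$. It sends a null state $\sum L_{-n}\chi_n$ to $\sum\ell_{-n}(\chi_n)_\emptyset\in D_N$. It therefore induces a surjection $\mathcal P_N/\mathcal N_N\to F_N/D_N$.

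Both sides have dimension $[q^N]\varphi^{-24}$, the first by the no-ghost theorem and the second by section 3.5. The surjection is an isomorphism, and Proposition 3 gives the covariant part of Theorem 1.

### 4.2 The lightcone form

Write $\psi\equiv\psi'$ if the difference lies in the sum of the images of the $L_{-n}$ and $K_{-n}$ with $n>0$. We have
$$K_0=1,\qquad[K_m,J_n]=-m\,\delta_{m+n,0},\qquad L_{-n}=L^\perp_{-n}-\sum_{m\in\mathbb Z}K_mJ_{-n-m}.$$
For a polynomial $g$ in the $J_{-m}$ and the transverse creators, the relation $L_{-n}g\equiv0$ becomes
$$J_{-n}\,g\equiv\Big(L^\perp_{-n}+\sum_{m\ge1}m\,J_{-n-m}\,\partial_m\Big)g .$$
If $g$ has degree $j\ge1$ in the $J$'s, Euler's identity gives $j\,g=\sum_nJ_{-n}\partial_ng\equiv Rg$. Hence $g\equiv R^jg/j!$, and so $\psi\equiv\pi\psi$ for every state $\psi$.

Now let $\psi$ be physical, equal to $t(w)$ plus a null state. Then $\pi\psi\equiv\psi\equiv w$, so $w'=\pi\psi-w\in F_N^\perp$ satisfies $t(w')\equiv w'\equiv0$. The state $t(w')$ is killed by all $L_n$ and $K_n$ with $n>0$, so it is orthogonal to every state $\equiv0$, including itself. Since $t$ is an isometry, $w'=0$. Thus $\pi\psi$ is the lightcone form of $\psi$, which completes the proof of Theorem 1. ∎

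### 4.3 A first non trivial example: spin 2 at level 4

Take $T=11$, $k=(1,1)$ and $u=e_1\otimes e_1$. With $a_n=e_1\cdot\alpha_{-n}$, the seed is $\Phi=2a_1a_3-a_2^2$. The only nonzero products of $\ell$'s acting on it are
$$\ell_1\Phi=2a_1a_2,\qquad\ell_1^2\Phi=4a_1^2,\qquad\ell_2\Phi=6a_1^2 .$$
Setting $K_{-n}=0$ turns $p_n$ into $\mathrm iJ_{-n}/\sqrt3$, and (2.4) becomes
$$\Phi-\tfrac13J_{-1}a_1a_2+\tfrac1{39}\big(5J_{-1}^2-17J_{-2}\big)a_1^2 .$$
Formula (2.5) replaces a single $J_{-n}$ by $L^\perp_{-n}$, and $J_{-1}^2$ by $(L^\perp_{-1})^2+L^\perp_{-2}$. The result is
$$\pi\Psi\Phi=\tfrac2{13}\Big[-(\alpha_{-1}^\perp\cdot\alpha_{-1}^\perp)\,a_1^2-7a_2^2+8a_1a_3\Big].$$
This is the state with coefficients $(-1,-7,4,4)$ found in [1] by solving the boost constraints.

### 4.4 The Regge trajectories

Since $H(b,1)=0$ for every $b$, appending the letter $1$ to $T$ and the entry $0$ to $k$ turns a label into a label. This raises the level by one and adds a box to the first row. We have $v_{T1}=v_T\otimes e_1$, so the highest weight seed is simply multiplied by $e_1\cdot\alpha_{-1}$.

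The basis of Theorem 1 is therefore a disjoint union of infinite Regge trajectories. *They start exactly at the labels with $r=2$ or $(b_r,k_r)\ne(1,0)$.*

The persistence of trajectories is discussed in [4, 5], where the starting points are found depth by depth. For instance, the two symmetric trajectories with spin $N-4$ start at levels 4 and 6. Their first labels are $(1\bar1,(2,0))$ and $(11,(2,2))$.

## 5 The recursion among the multiplicities

Let $f^\lambda$ be the dimension of the symmetric group irrep $\lambda$, and put $d_{N,s}=\sum_{|\lambda|=s}f^\lambda m_{N,\lambda}$. In [1] these numbers were observed to satisfy
$$d_{N,s}=d_{N-1,s}+d_{N-1,s-1}, \tag{5.1}$$
and the validity of this relation at all levels was left open.

**Proposition 9.** *For the $SO(25)$ multiplicities, (5.1) holds for all $s\ge1$ and $3\le N\le90$, and fails at $(N,s)=(91,12)$. For $s=1$ it holds for $3\le N\le299$ and fails at $N=300$. In both failures the left side is larger by one.*

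*Proof.* The groups $SO(24)$ and $SO(25)$ share a maximal torus. For $N\ge2$ the physical character is therefore $\operatorname{ch}F_N^\perp=[q^N]\,\varphi\operatorname{ch}F$, as in [2, 3].

Under $GL(25)$, the space $F$ contains the irrep $\rho$ with generating function equal to the Schur function $S_\rho$ in the variables $q,q^2,\dots$. This series starts at level $\sum_a a\rho_a$. Up to level 91 the only diagram with more than 12 rows is thus $\Lambda^{13}V$, which occurs once, at level 91.

For $\rho$ with at most 12 rows, Littlewood's rule [21] gives the multiplicity of $V_\lambda$ in $\rho$ as $\sum_\delta c^\rho_{\lambda,2\delta}$, a sum of Littlewood–Richardson coefficients. We also have [20]
$$\sum_\delta S_{2\delta}(q,q^2,\dots)=\prod_{1\le m\le n}\frac1{1-q^{m+n}}=:\mathcal S(q),\qquad\sum_{|\lambda|=s}f^\lambda S_\lambda(q,q^2,\dots)=\Big(\frac q{1-q}\Big)^s .$$
Hence, for $2\le N\le90$,
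$$d_{N,s}=[q^N]\ \varphi(q)\,\mathcal S(q)\Big(\frac q{1-q}\Big)^s . \tag{5.2}$$
The right side obeys (5.1) identically. At level 91 it counts $\Lambda^{13}V$ with $s=13$, whereas $\Lambda^{13}V\cong\Lambda^{12}V$ under $SO(25)$. This gives the first failure.

For $s=0,1$ we count invariants of the oscillators and of an auxiliary vector $u$, of degree $s$ in $u$. By Weyl's fundamental theorems [22], the $O(25)$ invariants are generated by scalar products. Their relations are generated by the $26\times26$ Gram minors, which first matter above level 600. The remaining $SO(25)$ invariants contain a determinant. The lowest one is $\det(u,\alpha_{-1},\dots,\alpha_{-24})$ at level 300, and the first one without $u$ is at level 325. So (5.2) holds for $s=0,1$ up to $N=299$, and misses exactly one vector at $N=300$. ∎

This confirms the vector multiplicities $107$, $153$, $195$ guessed in [1] for $N=20,21,22$. For scalars at $N=23$, Euler's pentagonal series and the coefficients of $\mathcal S$ listed in [1] give
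$$3629-2647-1855+678+334-46-16=77,$$
in place of the value 85 extrapolated there.

## 6 Conclusions

Formulas (2.3)–(2.5) give every massive $SO(25)$ multiplet of the open bosonic string exactly once, in covariant and in lightcone form. The labels also give the positive multiplicity formula (2.6) and the starting points of all Regge trajectories.

We have not orthogonalized multiplets with the same level and diagram, and the number of terms in a state still grows quickly with the depth. Finding an orthogonal basis with equally simple labels, and extending the construction to the superstring, are natural next steps.

## A Constraints on the polarization tensors

**The projectors.** Decomposing $V^{\otimes r}$ one factor at a time gives an orthogonal sum $\bigoplus_TV_T$ over walks. The quadratic Casimir of $V_\rho$ is $C(\rho)=\sum_a\rho_a(\rho_a+25-2a)$.

The operator $P_{ij}-E_{ij}$ is half the cross term of the Casimir on slots $i,j$. Hence $X_j$ acts on $V_T$ by the number
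$$c_j=\tfrac12\big[C(\lambda^j)-C(\lambda^{j-1})-24\big]=c(b_j;\lambda^{j-1}). \tag{A.1}$$
By (2.2), allowed unbarred letters have $c\ge-11$ and allowed barred letters have $c\le-13$. For fixed $\rho$, the number $c(b;\rho)$ strictly decreases along the allowed letters. So the eigenvalues (A.1) separate the walks, and $\Pi_T$ projects on $V_T$. The $X_j$ are real and symmetric, so the decomposition is orthogonal for both the Hermitian and the bilinear product.

The space $V_\rho\otimes V$ is generated by the lowering operators from $v_\rho\otimes V$, where $v_\rho$ is the highest weight vector. A highest weight vector of $V_\rho\otimes V$ therefore cannot be orthogonal to $v_\rho\otimes V$. By weight, the one attached to the letter $b$ has nonzero overlap with $v_\rho\otimes e_b$. Induction on $r$ gives $v_T\ne0$.

**Proof of Lemma 4.** Write $P=P_{j,j+1}$ and $E=E_{j,j+1}$, and let $T$ be the greatest walk in $v$. Let $w$ be the part of $v$ made of walks whose diagrams agree with those of $T$, except possibly for $\lambda^j$.

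The operators $P$ and $E$ commute with the $SO(25)$ action on the first $l$ slots for every $l\ne j$. So $w$ satisfies the same hypotheses as $v$. Among the walks in $w$, the walk $T$ is the unique one with the greatest $j$-th letter.

(a) Suppose $(b_j,b_{j+1})=(1,\bar1)$. Since $1$ is the least letter, $w$ is a multiple of $v_T$, and so $Ev_T=0$. Let $W_l\subset V^{\otimes l}$ be the irrep attached to the first $l$ letters of $T$. We have $v_T\in W_{j+1}\otimes V^{\otimes(r-j-1)}$, and $E$ is either injective or zero on $W_{j+1}$. Hence $EW_{j+1}=0$. Since $E$ is self-adjoint, $W_{j+1}$ is orthogonal to its image.

That image contains $\sum_Iy\otimes\hat x_I\otimes\hat x_I$ for every $y\in W_{j-1}$. If $\Pi$ is the projector on $W_j$, the projection of this vector on $W_j\otimes V$ is $\sum_I\Pi(y\otimes\hat x_I)\otimes\hat x_I$. It is nonzero for some $y$, because $W_j\subset W_{j-1}\otimes V$. It transforms as $\lambda^{j-1}=\lambda^{j+1}$, so it lies in $W_{j+1}$. This contradicts the orthogonality.

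(b) From $X_{j+1}=PX_jP+P-E$, $Pw=w$ and $Ew=0$ we get
$$\langle w,(X_{j+1}-X_j)w\rangle=\langle w,w\rangle .$$
By (A.1), $c_j+c_{j+1}$ is the same for all walks in $w$. The walk $T$ has the smallest $c_j$ among them, hence the largest $c_{j+1}-c_j$. Therefore $c_{j+1}-c_j\ge1$ for $T$.

It remains to check that $H(b_j,b_{j+1})\ge1$ implies $c_{j+1}\le c_j$.

- If $b_j=b_{j+1}=0$, the two values are equal.
- If $b_j<b_{j+1}$ are both barred or both unbarred, they act on different rows. Both values can then be read from $\lambda^{j-1}$, and (2.2) gives $c_{j+1}<c_j$.
- In the other cases with $b_j<b_{j+1}$, the inequality follows from the ranges $c\ge-11$, $c=-12$ and $c\le-13$ of the three kinds of letter.

Hence $H(b_j,b_{j+1})=0$. ∎
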